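\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand\C{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bB{\mathbb B}
\newcommand\bH{\mathbb H}
\newcommand\bL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Shafarevich's conjecture and mild singularities]{Shafarevich's conjecture for families of hypersurfaces with one mild singularity}
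\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a fixed complex curve, we show that only finitely many families of smooth hypersurfaces of degree $d$ in $\bP^{n+1}$ acquire a mild singularity at a smooth point of the total space. Every ordinary singular point of multiplicity less than $d$ is mild. Nothing is assumed about the monodromy, the Mumford--Tate group or the other singularities of the family. The bound is uniform in the curve, and Sebastiani--Thom sums show that the threshold in the definition of mildness is sharp. The same finiteness holds for families that degenerate to a multiple of a smooth nonlinear hypersurface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shafarevich \cite{Sh} predicted that a punctured complex curve carries only finitely many non-isotrivial families of smooth curves of a given genus $g\geq2$. This was proved by Parshin \cite{Pa} and Arakelov \cite{Ar}. We study the following version of the problem. Throughout, $n\geq1$ and $d\geq3$.

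\begin{question}\label{q}
Let $S$ be a smooth quasi-projective complex curve. Which classes of families of smooth hypersurfaces of degree $d$ and dimension $n$ over $S$ are finite?
\end{question}

Excluding isotrivial families is not enough. As Viehweg and Zuo observed \cite{VZ}, a Sebastiani--Thom sum $f_s(x)+g(y)$ in disjoint sets of variables can be deformed by moving $g$. Zuo conjectured that for surfaces this is the only way for rigidity to fail \cite[Conjecture 2]{Zuo}. In the positive direction, Engel, Lin and Tayou \cite{ELT} proved finiteness for Hodge-generic families. Their hypothesis leaves out every family contained in the Hodge locus.

We prove finiteness under a hypothesis that concerns one point of one degenerate fiber. Let $\overline S$ be the smooth compactification of $S$ and let $o\in\overline S\smallsetminus S$. A \emph{model} of a family at $o$ is a form $F$ of degree $d$ with coefficients in $\cO_{\overline S,o}$, not all vanishing at $o$, which defines the generic fiber up to projective equivalence. We do not require a model to be minimal or semistable.

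Put $\ell_3=2$, and $\ell_d=1$ for $d\geq4$. This is the largest number of variables in which forms of degree $d$ have no moduli.

\begin{definition}\label{def:mild}
Let $p$ be an isolated singular point of a hypersurface of degree $d$ in $\bP^{n+1}$, with local equation $h$ and Milnor number $\mu(h)$. Let $\fm$ be the maximal ideal of the analytic local ring of $\bP^{n+1}$ at $p$. For a linear subspace $L\subset T_p\bP^{n+1}$, let $\fa_L$ be the ideal of those $\chi\in\fm^d$ whose term of degree $d$ vanishes on $L$. We call $p$ \emph{mild} if there is an $L$ with $\dim L\leq\ell_d$ such that
\[
\mu(h+\chi)=\mu(h)\qquad\text{for all }\chi\in\fa_L.
\]
\end{definition}

For example, $p$ is mild if its topological type is determined by the $(d-1)$-jet of $h$. This includes all ordinary points of multiplicity less than $d$; see \S\ref{sec:examples}.

\begin{theorem}\label{thm:mild}
Only finitely many families of smooth hypersurfaces of degree $d$ and dimension $n$ over $S$ have a model whose special fiber has a mild singular point at which the total space is smooth.
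\end{theorem}

The rest of that fiber may be reducible or non-reduced, and the other degenerate fibers are arbitrary. In the next result there is no condition on the total space.

\begin{theorem}\label{thm:multiple}
Only finitely many families of smooth hypersurfaces of degree $d$ and dimension $n$ over $S$ have a model whose special fiber is $\{q^k=0\}$, where $k\geq2$ and $q$ is a smooth form of degree at least $2$.
\end{theorem}

Call a model \emph{admissible} if it is of one of these two kinds. Both theorems follow from a uniform statement.

\begin{theorem}\label{thm:uniform}
There is a constant $C=C(d,n,g,r)$ such that a curve of genus $g$ with $r$ punctures carries at most $C$ families of smooth hypersurfaces of degree $d$ and dimension $n$ having an admissible model.
\end{theorem}

The number $\ell_d$ is optimal. If it is replaced by $\ell_d+1$, then Theorem \ref{thm:mild} fails for every $d$ and every $n\geq2\ell_d$, even for non-isotrivial families (Proposition \ref{prop:sharp}).

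\begin{remark}
These results are a partial answer to Question \ref{q}. We do not prove that every non-rigid non-isotrivial family is a Sebastiani--Thom sum. Also, what we prove is finiteness of the stated classes. We do not exclude a deformation of one of their members along which the admissible model is lost.
\end{remark}

\subsection{Main contribution and earlier work}
The use of Hodge theory to study rigidity goes back to Faltings \cite{Fa} and Peters \cite{Pe}. It gives finiteness under a genericity hypothesis in \cite{ELT} and in the work of Chen, Hu, Sun and Zuo \cite{CHSZ}. Viehweg and Zuo \cite{VZ} studied non-rigid families of hypersurfaces by applying Deligne's decomposition theorem \cite{De} to cyclic covers, and we use the same variations.

Rigidity criteria in terms of degenerations are known for Calabi--Yau manifolds \cite{LTYZ,Zh}. The closest work is that of Sun, Yu and Zuo \cite{SYZ}. They prove rigidity for a Calabi--Yau family with a singular fiber such that the total space is smooth along it with trivial relative canonical bundle, all its singularities are isolated, and their summed spectrum is \emph{concentrated}. The last condition means that each eigenvalue and weight occurs in only one Hodge bidegree. The idea of combining Deligne's theorem with the nonvanishing of a volume form on a local Milnor fiber appears in their paper.

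Concentration leaves no room for the pure pieces of the vanishing cohomology to vary. Mild singularities can have many moduli, and these pieces do vary. Our new point is that this variation is induced by polynomials of degree less than $d$. The same local cycles are seen by two different eigenspaces of the cyclic cover, and the Hodge filtrations of the two eigenspaces impose incompatible conditions on their periods.

\subsection{Strategy of the proof}
Suppose that a family over $S\times T$ has an admissible model along $\{o\}\times T$. For a form $\phi$, let $\omega_\phi$ be $\phi$ times the volume form of the affine hypersurface $\{F=1\}$. If $\deg\phi<d$, the class of $\omega_\phi$ lies in the top Hodge piece of its eigenspace. Its components in the irreducible local systems on $T$ therefore lie in their top Hodge pieces. This property survives restriction to local cycles and passage to the limit at $o$.

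Let $v$ be the leading term of $\omega_1$ on these cycles. We show that the derivative of $v$ along $T$ is, modulo $v$, the leading term of some $\omega_\phi$ with $\deg\phi<d$. This forces the line spanned by $\omega_1$ to be flat along $T$, so the hypersurfaces do not vary with $t$. To deduce finiteness, we show that admissible models form a bounded family, using the exponents of the Picard--Fuchs equation of $\omega_1$.

\subsection{Organization of the paper}
Section \ref{sec:bounded} contains the Hodge-theoretic background, the computation of local periods and the boundedness of admissible models. Section \ref{sec:rigid} proves rigidity along admissible models and then Theorem \ref{thm:uniform}. Section \ref{sec:examples} gives examples and proves sharpness.

\section{Boundedness results}\label{sec:bounded}

\subsection{Hodge-theoretic background}\label{ss:background}
Put $N=n+2$. Let $U$ be the affine variety of smooth forms of degree $d$ in $x_0,\dots,x_{n+1}$. The group $\GL_N$ acts properly on $U$ \cite[Proposition 4.2, Corollary 2.5]{MFK}, and $U/\GL_N$ is the coarse space of the moduli stack $\cU_{n,d}$ of smooth hypersurfaces. A family over $S$ is a morphism $S\to\cU_{n,d}$, and families are counted up to isomorphism.

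For a smooth form $F$, let $M_F=\{F=1\}\subset\C^N$, let $J_F$ be the Jacobian ideal, and let $R=\C[x]/J_F$. For a form $\phi$, set
\[
\omega_\phi=\phi\cdot\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_{n+1}\Big|_{M_F}.
\]
We use the following description, due to Griffiths and Steenbrink \cite{Gr,St77}, which is valid for $d\geq2$. The $d$-th roots of unity split $H^{n+1}(M_F,\C)$ into eigenspaces $H_0,\dots,H_{d-1}$, where $H_k$ is spanned by the classes $[\omega_\phi]$ with $\deg\phi\equiv k\pmod d$. As $F$ varies, each $H_k$ forms a polarizable complex variation of pure Hodge structure. Its Hodge filtration is the filtration by $\deg\phi$, with graded pieces $R_k,R_{k+d},R_{k+2d},\dots$.

We call the smallest nonzero step of a Hodge filtration its \emph{top piece}. Thus $[\omega_\phi]$ lies in the top piece of its eigenspace if $\deg\phi<d$, and the top piece of $H_0$ is the line spanned by $[\omega_1]\neq0$.

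Write $f(z)=F(1,z)$. Under the multivalued map $z\mapsto f(z)^{-1/d}(1,z)\in M_F$, the form $\omega_\phi$ pulls back to
\begin{equation}\label{eq:chart}
\phi(1,z)\,f(z)^{-(\deg\phi+N)/d}\,dz,\qquad dz=dz_1\wedge\dots\wedge dz_{n+1}.
\end{equation}
If $F$ depends on a parameter $t$, the Gauss--Manin connection satisfies
\begin{equation}\label{eq:GM}
\nabla_t[\omega_1]=-\tfrac Nd\,[\omega_{\partial_tF}].
\end{equation}
So the line $\C[\omega_1]$ is flat along $t$ exactly when $\partial_tF\in J_F$, that is, when $\partial_tF$ is tangent to the orbit of $F$.

\subsection{Periods near a degenerate fiber}
A \emph{$\mu$-constant family} over a connected complex manifold $\Lambda$ is a holomorphic function $g_\lambda(z)$, defined near $\{0\}\times\Lambda\subset\C^{n+1}\times\Lambda$, such that each $g_\lambda$ has an isolated critical point at $0$, with critical value $0$ and Milnor number independent of $\lambda$. The $n$-th cohomology groups of the Milnor fibers $\{g_\lambda=\tau\}$, for small $\tau>0$, form a local system on $\Lambda$. The next statement collects known results.

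\begin{proposition}\label{prop:known}
A $\mu$-constant family determines a rational number $\alpha>0$, a quotient $\bL$ of this local system, and a nowhere vanishing holomorphic section $v$ of $\bL\otimes\cO_\Lambda$. They are compatible with base change and have the following properties.
\begin{enumerate}
\item For every holomorphic function $a(z,\lambda)$ and every local flat section $\gamma$ of $\bL^\vee$,
\[
\int_{\gamma(\tau)}\frac{a\,dz}{dg_\lambda}=\tau^{\alpha-1}\bigl(a(0,\lambda)\langle v(\lambda),\gamma\rangle+o(1)\bigr)
\]
as $\tau\to0$ with $\operatorname{Re}\tau>0$, locally uniformly in $\lambda$.
\item If $\Lambda=\C$, the line spanned by $v$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ be the minimal spectral number, normalized to be the sum of the weights for a quasi-homogeneous germ. By Varchenko \cite{Va}, \cite[Chapters 13--14]{AGV}, it is independent of $\lambda$, and the integral in (1) over any vanishing cycle has a convergent expansion in terms $\tau^{\beta-1}(\log\tau)^j$ with $\beta\geq\alpha$, holomorphic in $\lambda$. Moreover, the weight filtration $W$ is flat and its graded pieces are variations of Hodge structure. They are polarizable; see \cite[Chapters 10 and 12]{He}.

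The spectral number $\alpha$ has multiplicity one. The terms with $\beta=\alpha$ vanish if $a(0,\lambda)=0$, and they do not all vanish if $a=1$ \cite[Remark 3.11]{Sa}, \cite[4.11]{DS}. Their sum can therefore be written
\[
a(0,\lambda)\,\tau^{\alpha-1}\langle\tau^{\nu}\tilde v(\lambda),\gamma\rangle,
\]
where $\nu$ is a multiple of the logarithm of the unipotent part of the monodromy, and $\tilde v$ is a nowhere vanishing holomorphic section. This section spans the top piece of Varchenko's Hodge filtration on a generalized eigenspace of the monodromy. Since the Hodge numbers are constant, there is a single $w$ with $\tilde v(\lambda)\in W_w\smallsetminus W_{w-1}$ for all $\lambda$.

Let $\bL$ be the quotient by $W_{w-1}$ and let $v$ be the image of $\tilde v$. As $\nu W_w\subset W_{w-2}$, we get (1). The line spanned by $v$ is a Hodge piece of an eigenspace of $\mathrm{Gr}^W_w$. A polarizable variation of Hodge structure on $\C$ is constant \cite{GS}, which gives (2).
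\end{proof}

We now turn vanishing cycles into cycles in the complement of a nearby fiber. Fix $\lambda_0$ and a Milnor ball $B$ for $g_{\lambda_0}$. Let $\lambda$ be close to $\lambda_0$ and let $\sigma>0$ be small. Since $\mu$ is constant, $0$ is the only critical point of $g_\lambda$ in $B$, and $E=B\cap\{|g_\lambda|\leq\sigma/2\}$ is contractible.

Transport $\gamma(\sigma/2)$ around the circle $|\tau-\sigma|=\sigma/2$. Lift the resulting chain to the covering of $B\smallsetminus\{g_\lambda=\sigma\}$ on which $\log(g_\lambda-\sigma)$ is defined, with $\arg(g_\lambda-\sigma)$ running from $-\pi$ to $\pi$. Its two ends lie in two lifts of $E$, and we close them by chains in these lifts. This gives an $(n+1)$-cycle $\widehat\gamma$. Because $E$ is contractible, its class does not depend on the chains chosen. The class is linear in $\gamma$, locally constant in $(\lambda,\sigma)$, and compatible with shrinking $B$.

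\begin{lemma}\label{lem:beta}
For $0<c<\alpha+1$ there is a constant $\kappa_c\neq0$ such that, for $a$ and $\gamma$ as in Proposition \ref{prop:known},
\[
\lim_{\sigma\to0^+}\sigma^{c-\alpha}\int_{\widehat\gamma}a\,(g_\lambda-\sigma)^{-c}\,dz=\kappa_c\,a(0,\lambda)\langle v(\lambda),\gamma\rangle,
\]
locally uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Let $P$ be the path that runs from $0$ to $1/2$, once around the circle $|\tau-1|=1/2$, and back to $0$. Integration along the fibers of $g_\lambda$ expresses the integral as
\[
\int_{\sigma P}(\tau-\sigma)^{-c}\Bigl(\int_{\gamma(\tau)}\frac{a\,dz}{dg_\lambda}\Bigr)d\tau .
\]
Rescale $\tau$ by $\sigma$ and apply Proposition \ref{prop:known}(1). The limit is as stated, with
\[
\kappa_c=\int_P(\tau-1)^{-c}\tau^{\alpha-1}d\tau=\frac{2\pi i\,\Gamma(\alpha)}{\Gamma(c)\,\Gamma(\alpha+1-c)}\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:alpha}
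A mild singular point has $\alpha>N/d-1$.
\end{lemma}

\begin{proof}
Choose coordinates in which $L$ is spanned by the first $\ell\leq2$ axes. Put
\[
b=\sum_{i\leq\ell}z_i^{d+1}+\sum_{i>\ell}z_i^d\in\fa_L.
\]
The family $h+\zeta b$, $\zeta\in\C$, is $\mu$-constant. Hence $b+\zeta^{-1}h$ has minimal spectral number $\alpha$ for all $\zeta\neq0$. Letting $\zeta\to\infty$ and using semicontinuity of the spectrum \cite{St85}, we find
\[
\alpha\geq\frac{\ell}{d+1}+\frac{N-1-\ell}{d}=\frac Nd-\frac1d-\frac{\ell}{d(d+1)}\geq\frac Nd-\frac12.\qedhere
\]
\end{proof}

Now let $T$ be a point or a smooth connected curve. Let $F_{s,t}$ be a form of degree $d$ with coefficients holomorphic near $\{0\}\times T\subset\C\times T$, smooth for $s\neq0$. We say that $F$ is \emph{normalized} if one of the following holds.
\begin{enumerate}
\item[(I)] The polynomial $h_t(z)=F_{0,t}(1,z)$ has a mild singular point at $0$, and $\partial_sF_{0,t}(1,0)=-1$. The Milnor number, the subspace $L$, and the restriction to $L$ of the degree $d$ part of $h_t$ are independent of $t$.
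\item[(II)] We have $F_{0,t}=q_t^k$, where $k\geq2$ and $q_t$ is a holomorphic family of smooth forms of degree $e\geq2$.
\end{enumerate}

\begin{proposition}\label{prop:periods}
Let $F$ be normalized. There are a local system $\bL$ on $T$, a nowhere vanishing holomorphic section $v$ of $\bL\otimes\cO_T$, a number $\delta>-1$, and linear maps
\[
\rho_{s,t}\colon H^{n+1}(M_{F_{s,t}},\C)\longrightarrow\bL_t
\]
with the following properties. The maps are defined for small $s>0$, locally uniformly in $t$, and are flat in $(s,t)$. For every $t\in T$:
\begin{enumerate}
\item[(a)] $s^{-\delta}\rho_{s,t}[\omega_1]$ tends to a nonzero multiple of $v(t)$ as $s\to0^+$;
\item[(b)] if $T$ is a curve, then $\nabla_tv(t)$ lies in the linear span of the vectors $\rho_{s,t}[\omega_\phi]$ with $s>0$ small and $\deg\phi<d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The span in (b) is finite-dimensional, hence closed. By (a), it contains $v(t)$.

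\emph{Case} (II). The family $\{F_{s,t}=1\}$ is smooth over the $(s,t)$-space, including along $s=0$, and $M_{q_t}$ is a component of its fiber over $(0,t)$. So compact cycles in $M_{q_t}$ extend to the nearby fibers. Dually, we obtain flat maps $\rho_{s,t}$ to $\bL_t=H^{n+1}(M_{q_t},\C)$, and $\rho_{s,t}[\omega_\phi]$ tends to the class of $\omega_\phi$ on $M_{q_t}$. Take $\delta=0$ and let $v$ be the class of $\omega_1$ on $M_{q_t}$. Then (a) holds. Formula \eqref{eq:GM} for $q_t$ gives $\nabla_tv=-\frac Ne[\omega_{\partial_tq_t}]$. Since $e<d$, this proves (b).

\emph{Case} (I). Write $F_{s,t}(1,z)=h_t(z)-s\,u_{s,t}(z)$, so that $u_{0,t}(0)=1$. Choose a linear projection onto $L$. By the normalization, we can write
\[
h_t=j_t+\chi_t,\qquad\chi_t\in\fa_L,
\]
where $j_t$ is the sum of a polynomial of degree less than $d$ and a form of degree $d$ that does not depend on $t$. Introduce a second parameter $t'\in T$ and set
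\[
g_{s,t,t'}=\frac{j_{t'}+\chi_t}{u_{s,t}},\qquad
f_{s,t,t'}=u_{s,t}\,(g_{s,t,t'}-s)=F_{s,t}(1,z)+j_{t'}-j_t .
\]
The numerator of $g$ is congruent to $h_{t'}$ modulo $\fa_L$, and multiplication by a unit preserves Milnor numbers. So $g$ is a $\mu$-constant family with parameters $(s,t,t')$. Let $\alpha$, $\bL$ and $v(s,t,t')$ be given by Proposition \ref{prop:known}. We restrict $\bL$ to $T=\{s=0,\ t'=t\}$ and put $v(t)=v(0,t,t)$.

For $t'=t$ and $\sigma=s$, push $\widehat\gamma$ forward to $M_{F_{s,t}}$ by $z\mapsto f^{-1/d}(1,z)$, using the branch of $\log u$ close to $0$. Let $\rho_{s,t}$ be dual to the resulting map on cycles. By Lemma \ref{lem:alpha}, Lemma \ref{lem:beta} applies with $a=u^{-c}$ to both $c=N/d$ and $c=(N-1)/d$. For these values,
\begin{equation}\label{eq:limit}
\lim_{s\to0^+}s^{c-\alpha}\int_{\widehat\gamma}f_{s,t,t'}^{-c}\,dz=\kappa_c\langle v(0,t,t'),\gamma\rangle
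\end{equation}
locally uniformly in $(t,t')$. Taking $c=N/d$ and $t'=t$, and using \eqref{eq:chart}, we obtain (a) with $\delta=\alpha-N/d$.

Next take $c=(N-1)/d$. The functions in \eqref{eq:limit} are holomorphic in $t'$, so we may differentiate the limit at $t'=t$. The polynomial $\partial_tj_t$ has degree less than $d$, so it equals $\psi(1,z)$ for a form $\psi$ of degree $d-1$. Since $c+1=(\deg\psi+N)/d$, formula \eqref{eq:chart} gives
\[
\partial_{t'}\Big|_{t'=t}\int_{\widehat\gamma}f^{-c}dz=-c\int_{\widehat\gamma}\psi(1,z)f^{-c-1}dz=-c\,\langle\rho_{s,t}[\omega_\psi],\gamma\rangle .
\]
Hence the partial derivative $(\nabla_{t'}v)(0,t,t)$ lies in the span in (b).

It remains to show that the partial derivative of $v(0,t,t')$ in $t$ is a multiple of $v(0,t,t')$. Consider
\[
u_{0,t}^{-\zeta}\,(j_{t'}+\zeta\chi_t),\qquad(\zeta,t,t')\in\C\times T\times T .
\]
This family is again $\mu$-constant. Trivialize its local system over $\C$ times a small bidisc. By Proposition \ref{prop:known}(2), the line spanned by its section $v$ is independent of $\zeta$. At $\zeta=0$ the family is independent of $t$, and so is this line. At $\zeta=1$ the family is $g_{0,t,t'}$. Thus the line spanned by $v(0,t,t')$ is flat in $t$, and (b) follows from the chain rule.
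\end{proof}

\subsection{Boundedness of admissible models}
Fix a family of smooth projective $r$-pointed curves of genus $g$, over a base $\mathcal B$ of finite type, in which every such curve occurs. Write $S_b$ for the punctured curve over $b$. By \cite[\S2.3]{ELT}, the stack $\cU_{n,d}$ is weakly bounded and compactifiable. The construction of Kov\'acs and Lieblich \cite[\S4]{KL} then provides a scheme $Z\to\mathcal B$ of finite type and a family of smooth hypersurfaces over the pulled-back punctured curve, in which every family over every $S_b$ occurs.

A single family has infinitely many models, so this does not yet bound the admissible ones.

\begin{proposition}\label{prop:bounded}
There are finitely many varieties $Z_i\to Z$ whose images cover exactly the families having an admissible model, with the following property. Over each $Z_i$ there is an algebraic family of admissible models at one of the punctures. It comes with an algebraic choice either of $p$ and $L$, with constant Milnor number, or of $q$.
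\end{proposition}

\begin{proof}
Fix a puncture $o$. By Noetherian induction, we may assume that $Z$ is irreducible and replace it by any variety that is quasi-finite and dominant over it. Using Tsen's theorem, we may then assume that near the section $o$ there are a local equation $s$ of $o$ and a form $F^0$ with regular coefficients that defines the family off $o$. We may also assume that $\disc(F^0)$ is $s^{e_0}$ times a unit.

Consider the minimal monic operator in $s\partial_s$ that annihilates the class $[\omega_1]$ of $F^0$ over the generic point of $Z$. By the regularity and monodromy theorems \cite{Ka}, its coefficients are regular along $s=0$ and the roots of its indicial polynomial are rational. After shrinking $Z$, it specializes at every point to an annihilating operator with the same indicial polynomial. So there is a number $\beta_0$, independent of $z\in Z$, with the following property: if a period of $\omega_1$ for $F^0_z$ is asymptotic to a nonzero multiple of $s^\beta$ as $s\to0^+$, then $\beta\leq\beta_0$.

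Let $F$ be an admissible model of the family $z$ at $o$. Up to a unit,
\[
F=s^{-m}F^0_z\circ A,
\]
where $A$ is a matrix with regular entries, not all vanishing at $o$, and $\det A\neq0$. Note that $m\geq0$. Put $a=\ord_s\det A$. A constant change of coordinates and a constant rescaling make $F$ normalized, with $T$ a point. The map $s^{-m/d}A\colon M_F\to M_{F_z^0}$ pulls $\omega_1$ back to $s^{-mN/d}(\det A)\,\omega_1$. By Proposition \ref{prop:periods}(a), some period for $F^0_z$ has exponent $a-mN/d+\delta$, where $\delta>-1$. Hence
\begin{equation}\label{eq:bound}
a-mN/d\leq\beta_0+1 .
\end{equation}
The discriminant has degree $N(d-1)^{N-1}$ and weight $d(d-1)^{N-1}$, so
\[
\ord_s\disc(F)=e_0+d(d-1)^{N-1}(a-mN/d)
\]
is bounded independently of $z$ and $F$.

The action map $\GL_N\times U\to U\times U$ is proper and affine, hence finite. Therefore each entry of $s^{-m/d}A$ satisfies a fixed monic equation whose coefficients are regular functions of $(F_z^0,F)\in U\times U$. Both forms are integral and have discriminants of bounded order, so these coefficients have poles of bounded order. The same then holds for the entries of $s^{-m/d}A$. Some entry of $A$ is a unit, so $m$ is bounded. By \eqref{eq:bound}, so is $a$.

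Admissibility depends only on $F$ modulo $s^2$. Truncating $A$ at an order greater than $a$ and $m+1$, we may take its entries to be polynomials in $s$ of bounded degree. The tuples $(z,m,A,p,L)$ and $(z,m,A,q)$ then range over schemes of finite type, and the admissible ones form constructible subsets. For mildness this is seen as follows. B\'ezout's theorem gives $\mu\leq(d-1)^{n+1}$. Having Milnor number $\mu$ is a constructible condition on the $(\mu+1)$-jet, and Chevalley's theorem eliminates the quantifier over $\chi$. Stratifying these constructible sets gives the $Z_i$.
\end{proof}

\section{Rigidity results}\label{sec:rigid}

\subsection{Top pieces of local systems}
Let $T$ be a smooth connected quasi-projective curve. We use Deligne's theorem \cite[Proposition 1.13]{De} in the following form. An irreducible local system on $T$ underlies at most one polarizable complex variation of Hodge structure, up to a shift of the indices. Every polarizable complex variation $\bH$ on $T$ decomposes as
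\begin{equation}\label{eq:deligne}
\bH=\bigoplus_{\bB}\Hom(\bB,\bH)\otimes\bB ,
\end{equation}
where $\bB$ runs over the irreducible local systems that underlie such a variation. This is an isomorphism of variations for suitable constant Hodge structures on the spaces $\Hom(\bB,\bH)$ of morphisms of local systems.

In particular, the top piece $\bB^{\rm top}\subset\bB\otimes\cO_T$ depends only on the local system $\bB$. For an arbitrary local system $\bL$, the evaluation map $\bigoplus_\bB\Hom(\bB,\bL)\otimes\bB\to\bL$ is injective. We define
\[
\Top(\bL)=\bigoplus_\bB\Hom(\bB,\bL)\otimes\bB^{\rm top}\subset\bL\otimes\cO_T .
\]
Every morphism of local systems preserves these subbundles.

\begin{lemma}\label{lem:top}
The top piece of a polarizable complex variation $\bH$ lies in $\Top(\bH)$. If it has rank one, it equals $\iota(\bB^{\rm top})$ for an embedding of local systems $\iota\colon\bB\to\bH$ with $\bB$ irreducible.
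\end{lemma}

\begin{proof}
The top piece of a tensor product is the tensor product of the top pieces. The top piece of \eqref{eq:deligne} is the sum of the top pieces of some of the summands. Both assertions follow.
\end{proof}

\subsection{Rigidity along admissible models}

\begin{proposition}\label{prop:rigid}
Let $T$ be an irreducible curve in the fiber of some $Z_i$ over $b\in\mathcal B$, and put $S=S_b$. Then the moduli map $S\times T\to U/\GL_N$ is independent of $t\in T$.
\end{proposition}

\begin{proof}
We may replace $T$ by any smooth connected curve dominating it.

\emph{Step 1: the global variation.} The curve $S$ is affine. Over an algebraic closure of $\C(T)$, it has trivial Brauer group and divisible Picard group. We may therefore assume that the family is defined by a section $\widetilde F$ of $\Sym^d\mathcal E$ for a vector bundle $\mathcal E$ on $S\times T$. The affine hypersurfaces $\{\widetilde F=1\}\subset\mathcal E^\vee$ give the variations $H_0,\dots,H_{d-1}$ of \S\ref{ss:background} on all of $S\times T$.

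Let $I=\{0<s<\epsilon\}\subset S$ be a real ray ending at $o$. On $I\times T$, the local system $\bigoplus_kH_k$ is pulled back from a local system $\bH$ on $T$. This is where we use that the punctures do not move with $t$.

\emph{Step 2: the local cycles.} We may assume that the model $F$ along $\{o\}\times T$ is normalized. This is clear for the second kind of model. For the first kind, move $p$ and $L$ to standard position and rescale $F$ by a function of $t$. Since $\dim L\leq\ell_d$, there are finitely many $\GL(L)$-orbits of forms of degree $d$ on $L$. A further base change of $T$ and a linear change of the coordinates $z$ thus make the restriction in (I) constant.

Near $\{o\}\times T$, the form $F$ equals $\widetilde F$, written in a rational frame, times a rational function. After shrinking and covering $T$, the frame is invertible off $\{o\}\times T$ in some neighborhood, and the function is a power of $s$ times the $d$-th power of a holomorphic unit. Using the positive root $s^{1/d}$ on $I$, we get a frame in which $\widetilde F=F$ for small $s>0$. The flat maps of Proposition \ref{prop:periods} now glue to a single morphism of local systems on $T$,
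\[
\rho\colon\bH\longrightarrow\bL .
\]

\emph{Step 3: comparison of the eigenspaces.} For $s\in I$, apply Lemma \ref{lem:top} to each $H_k|_{\{s\}\times T}$. It shows that $[\omega_\phi]\in\Top(\bH)$ whenever $\deg\phi<d$. Since $\rho$ preserves $\Top$, Proposition \ref{prop:periods}(b) gives
\begin{equation}\label{eq:top}
\nabla_tv\in\Top(\bL).
\end{equation}

By the same lemma, for each $s\in I$ the line $\C[\omega_1]$ on $\{s\}\times T$ equals $\iota_s(\bB^{\rm top})$ for an embedding $\iota_s\colon\bB\to\bH$, with $\bB$ irreducible. This line varies continuously with $s$ and lies in one isotypic component of $\bH$, so $\bB$ does not depend on $s$. Proposition \ref{prop:periods}(a) shows that $v$ is a section of $\Hom(\bB,\bL)\otimes\bB^{\rm top}$.

Let $\xi$ be a local generator of the line bundle $\bB^{\rm top}$. Then $v=\eta\otimes\xi$, where $\eta$ is a nowhere vanishing holomorphic function with values in $\Hom(\bB,\bL)$. We have
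\[
\nabla_tv=\partial_t\eta\otimes\xi+\eta\otimes\nabla_t\xi .
\]
By \eqref{eq:top}, it follows that $\nabla_t\xi\in\bB^{\rm top}$. Thus $\bB^{\rm top}$ is flat, and so is $\C[\omega_1]$ on $\{s\}\times T$ for every $s\in I$. By \eqref{eq:GM}, the moduli map is constant on these curves. Since $I$ is Zariski dense in $S$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}
Any two points of an irreducible variety lie on an irreducible curve. By Proposition \ref{prop:rigid}, each irreducible component of a fiber of $Z_i\to\mathcal B$ therefore gives a single moduli map $S_b\to U/\GL_N$. The number of these components is bounded independently of $b$. By Proposition \ref{prop:bounded}, this bounds the number of moduli maps of families having an admissible model.

It remains to count the families with a given moduli map. The scheme of isomorphisms between two of them is finite, unramified and surjective over $S_b$, because $\cU_{n,d}$ is a separated Deligne--Mumford stack. Its components dominating $S_b$ are thus finite \'etale. So each of these families is the twist of a fixed one by a torsor under the finite \'etale group scheme that extends the automorphism group of the generic fiber. The order of this group is at most a constant $c(d,n)$, and $\pi_1(S_b)$ is generated by $2g+r$ elements. Hence there are at most $c(d,n)^{2g+r}$ twists. This proves Theorem \ref{thm:uniform}, and with it Theorems \ref{thm:mild} and \ref{thm:multiple}.\qed

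\section{Examples of mild singularities}\label{sec:examples}

The Milnor number is a topological invariant. So every germ that is topologically determined by its $(d-1)$-jet is mild, with $L=0$. By finite determinacy, this includes all germs with $\mu\leq d-2$. The next criterion allows much larger Milnor numbers.

\begin{proposition}\label{prop:weights}
Suppose that $h$ is semi-quasi-homogeneous of weight $1$ in some analytic coordinates, all of whose weights are at least $1/d$. Let $L$ be spanned by the axes of weight exactly $1/d$. Then $\mu(h+\chi)=\mu(h)$ for all $\chi\in\fa_L$. In particular, the point is mild if at most $\ell_d$ weights equal $1/d$.
\end{proposition}

\begin{proof}
The ideal $\fa_L$ is generated by monomials of weight greater than $1$. Adding such terms does not change the Milnor number of a semi-quasi-homogeneous germ.
\end{proof}

An ordinary point of multiplicity $m<d$ has all weights equal to $1/m$, so it is mild.

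\begin{example}
Let $n\geq2$ and $4\leq m<d$. Consider the pencil
\[
y^d+x_0^{d-m}\sum_{i=1}^nx_i^m+\sum_{i=1}^nx_i^d-s\,x_0^d .
\]
Its general member is smooth. At $s=0$ it has a mild point at $[1:0:\dots:0]$, with weights $(1/m,\dots,1/m,1/d)$, and the total space is smooth there. So it belongs to the class in Theorem \ref{thm:mild}. It is not Hodge-generic, because the $d$-th roots of unity act on $y$. The spectrum of the singular point contains both $\alpha$ and $\alpha+1$, so it is not concentrated in the sense of \cite{SYZ}.
\end{example}

\subsection{Sharpness}
The following families are of the type introduced in \cite{VZ}.

\begin{proposition}\label{prop:sharp}
Let $n\geq2\ell_d$. If Definition \ref{def:mild} is relaxed to allow $\dim L=\ell_d+1$, then some curve $S$ carries infinitely many non-isotrivial families satisfying the hypothesis of Theorem \ref{thm:mild}.
\end{proposition}

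\begin{proof}
Put $\ell=\ell_d+1$, so that $N-\ell\geq\ell$. Smooth forms of degree $d$ in $\ell$ or more variables have moduli. Choose a general pencil $f_s(x)$ of forms in $N-\ell$ variables, and let $S\subset\mathbb A^1$ be the locus where $f_s$ is smooth. Choose a family $g_t(y)$ of smooth forms in $\ell$ variables with $\partial_tg_t\notin J_{g_t}$.

The forms $f_s(x)+g_t(y)$ are smooth for all $s\in S$. Their Jacobian rings are the tensor products of those of the summands, so both $\partial_sf_s$ and $\partial_tg_t$ are generically nonzero in them. As $t$ varies, we get infinitely many pairwise non-isomorphic non-isotrivial families over $S$.

At a node of a singular member of the pencil $f_s$, the sum has a singular point with $y=0$ at which the total space is smooth. It is semi-quasi-homogeneous, with $\ell$ weights equal to $1/d$ and the others equal to $1/2$. By Proposition \ref{prop:weights}, it satisfies the relaxed definition.
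\end{proof}

\end{document}
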